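\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}

\title{\bf The General Born-Infeld Supermaze Wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The D2-D4-P black hole owes its entropy to D2 strips that hang between D4 branes and oscillate independently. The known non-Abelian solution of this type describes one strip and contains one arbitrary function. We find all finite-momentum solutions of the $U(N)$ gauge theory of separated D4 branes that have monopole boundary conditions and the supersymmetries of this black hole. They contain four arbitrary functions for every strip, and they solve the symmetrized-trace Born-Infeld equations exactly. For a chain of strips of any length we give the fields in closed form and split the momentum between (2,2) and (2,4) strings. We also count the local supersymmetries of these solutions, using their spacetime charge densities. A single oscillating strip has sixteen everywhere. Two adjacent strips have sixteen everywhere if and only if they move together. Otherwise there is a region with only eight.
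\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric black holes with three charges can be counted at weak coupling, where they become intersecting branes carrying momentum \cite{SV,DVV}. In the M2-M5-P frame the counting rests on fractionation: the M2 branes break into strips between the M5 branes, and every strip oscillates in four directions, independently of the others. Once the branes pull on each other these states become the supermazes of \cite{maze}. They are expected to be \emph{themelia} \cite{themelia}, which means that they preserve four supercharges as a whole and sixteen at each point.

Bena and Dulac \cite{BD} built two pieces of a supermaze in the D2-D4-P frame: a wave on a semi-infinite D2 brane, and a wave on one D2 strip between two D4 branes. The latter is an $SU(2)$ monopole dressed with one arbitrary function of a null coordinate. They asked whether several strips can carry independent waves, whether such waves disturb the monopole, whether there are waves of (2,4) strings, and whether their non-Abelian solution is a themelion. They also expected this solution to extend to the non-Abelian Born-Infeld theory. A supergravity wave, again with one arbitrary function, was constructed in \cite{waves}, where it was conjectured that each brane intersection can support its own wave. Examples on pure M5 branes that support this conjecture were recently found in \cite{RW}.

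Our aim is to find the general wave in the worldvolume theory and to use it to answer these questions. In Section \ref{sec:general} we take any number, $N$, of D4 branes and any number, $n$, of strips. We show that the supersymmetric solutions with finite momentum are precisely the curves in the $4n$-dimensional monopole moduli space, with no restriction on amplitude or wavelength. For an irreducible monopole, exactly $N-1$ of these $4n$ functions can be turned on without changing the monopole fields. In Section \ref{sec:BI} we show that all these waves solve the symmetrized-trace Born-Infeld equations, with uncorrected energy and symplectic form. In Section \ref{sec:chain} we write them explicitly for a chain with one strip in each of the $N-1$ gaps.

In Section \ref{sec:local} we turn to the local supersymmetries. We reduce the themelion property to the saturation of a Cauchy-Schwarz inequality. It is saturated by every wave on one strip, including that of \cite{BD}, and it fails for two adjacent strips as soon as they have a relative velocity.

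Several of our tools come from earlier work. Exact null waves on a single soliton were found in \cite{VV}, and null waves along all the moduli of Abelian multi-vortices in \cite{Dz}. The same combination of self-duality and a Gauss law governs the light-cone description of M5 branes \cite{LR,Mouland}. The sigma model on the moduli space \cite{Manton} was applied to monopole strings, as a long-wavelength approximation, in \cite{LeeYee}. Stationary BPS solitons were shown to solve the symmetrized-trace equations in \cite{Brecher,HHS,Zamaklar}. Finally, it was discovered in \cite{HT,Hashimoto} that non-Abelian solitons source charges both on the branes and between them.

\section{Adding momentum to an arbitrary maze of D2 strips}\label{sec:general}

We begin by recalling the maze without momentum. We then derive the BPS equations, making no ansatz, and solve them.

\subsection{The static maze}

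The D4 branes extend along $t,y,x^1,x^2,x^3$ and the D2 branes along $t,y,x^9$. We set $2\pi\alpha'=1$, so that the tensions obey $T_2=2\pi T_4$. We use ten-dimensional notation, with Hermitian fields and $D_M=\partial_M-i[A_M,\cdot\,]$. Thus $A_9=\Phi$, and $A_m=X^m$ are the four other scalars. The index $i$ runs over $1,2,3$ and $\mu$ over $1,2,3,9$, with $\partial_9=0$ and $\epsilon_{1239}=1$.

At large $r=|\vec x|$ the D4 branes sit at $X^m=0$ and at $x^9=s_1<\dots<s_N$. We put $k_a$ strips in the gap of width $\ell_a=s_{a+1}-s_a$, and write $n=\sum_ak_a$. A static maze is a solution of the Bogomolny equation
\begin{equation}\label{bog}
B_i=D_i\Phi\qquad\Longleftrightarrow\qquad F_{\mu\nu}=\tfrac12\epsilon_{\mu\nu\rho\sigma}F_{\rho\sigma}\,,
\end{equation}
with $D_i\Phi=O(r^{-2})$, whose Higgs field has eigenvalues
\begin{equation}\label{bc}
\lambda_a=s_a+\frac{k_a-k_{a-1}}{2r}+O(r^{-2})\,,\qquad k_0=k_N=0\,.
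\end{equation}

We use the following standard facts \cite{Weinberg,HM,review}. Modulo gauge transformations that tend to the identity at infinity, these solutions form a smooth manifold $\mathcal M$ of dimension $4n$. In local coordinates $q^\alpha$ one can choose smooth representatives $A_\mu(\vec x;q)$ with $\partial_\alpha A_\mu=O(r^{-2})$. The tangent space consists of the square-integrable solutions $Z_{\alpha\mu}$ of the linearization of \eqref{bog} that obey $D_\mu Z_{\alpha\mu}=0$, and the metric is
\begin{equation}\label{metric}
g_{\alpha\beta}=T_4\int\dd^3x\,\tr Z_{\alpha\mu}Z_{\beta\mu}\,.
\end{equation}
Gauge transformations that tend to a constant diagonal matrix act on $\mathcal M$.

\subsection{The BPS equations}

Let $u=y-t$ and $v=\frac12(y+t)$, so that $-\dd t^2+\dd y^2=2\,\dd u\,\dd v$. A dot will denote $\partial_u$. The four D2-D4-P supersymmetries are the Majorana-Weyl spinors with
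\begin{equation}
\Gamma^u\varepsilon=0\,,\qquad\Gamma^{1239}\varepsilon=\varepsilon\,.
\end{equation}
They satisfy $\Gamma^{uv}\varepsilon=\varepsilon$. If $I,J$ label the eight directions $\mu,m$, the gaugino variation vanishes when
\begin{equation}\label{gaugino}
2F_{uv}\,\varepsilon-2F_{vI}\Gamma^I\Gamma^v\varepsilon+F_{IJ}\Gamma^{IJ}\varepsilon=0\,.
\end{equation}
This must hold for each Lie-algebra component, so we can treat the $F_{MN}$ as real numbers.

The middle term has the opposite $\Gamma^{uv}$ eigenvalue to the other two and vanishes on its own. Acting on it with $F_{vJ}\Gamma^J$ gives $F_{vI}=0$. The matrix $F_{IJ}\Gamma^{IJ}$ is anti-Hermitian and has no nonzero real eigenvalue, so $F_{uv}=0$. Next, $\Gamma^{\mu m}$ flips the eigenvalue of $\Gamma^{1239}$, so $F_{\mu m}\Gamma^{\mu m}\varepsilon$ vanishes separately. The tensors $F_{\mu m}$ that annihilate all four spinors form a proper invariant subspace of the irreducible $(\mathbf 4,\mathbf 4)$ of $SO(4)\times SO(4)$. Hence $D_\mu X^m=0$. This makes $\tr(X^m)^2$ independent of $\vec x$, and the boundary condition gives $X^m=0$.

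We are left with $F_{\mu\nu}\Gamma^{\mu\nu}\varepsilon=0$. The self-dual part of $F_{\mu\nu}$ drops out of this equation. The anti-self-dual part gives an operator whose square on $\varepsilon$ is a negative multiple of its squared norm, so it must vanish. Supersymmetry is therefore equivalent to $X^m=0$, $F_{vM}=0$ and \eqref{bog}.

In the gauge $A_v=0$ nothing depends on $v$, and the only field strength besides that of the monopole is
\begin{equation}
E_\mu\equiv F_{u\mu}=\dot A_\mu-D_\mu A_u\,.
\end{equation}
The $v$ component of the Yang-Mills equations is now trivial. The $\nu$ component is $D_\mu F_{\mu\nu}=0$, which follows from \eqref{bog} and the Bianchi identity. The $u$ component is a Gauss law. The complete system is thus
\begin{equation}\label{system}
B_i=D_i\Phi\quad\text{at each }u\,,\qquad\qquad D_\mu D_\mu A_u=D_\mu\dot A_\mu\,.
\end{equation}
There is no evolution equation in $u$, and the second equation is linear in $A_u$.

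\subsection{Four waves on each strip}\label{sec:exist}

Take any smooth curve $q(u)$ in $\mathcal M$ and set $A_\mu=A_\mu(\vec x;q(u))$. We show that it extends to a solution of \eqref{system}.

At fixed $u$, let $\mathcal H$ be the completion of the compactly supported adjoint fields in the norm $\|\zeta\|^2=\int\dd^3x\,\tr D_\mu\zeta D_\mu\zeta$. Since $|\nabla|\zeta||\le|D\zeta|$, Hardy's inequality gives
\begin{equation}
\int\dd^3x\,\frac{\tr\zeta^2}{r^2}\le4\|\zeta\|^2\,.
\end{equation}
Conversely, if $\zeta/r$ and $D_\mu\zeta$ are square integrable, cutting $\zeta$ off at larger and larger radii shows that $\zeta\in\mathcal H$.

The image of $\mathcal H$ under $D_\mu$ is a closed subspace of $L^2$, and $\dot A_\mu$ is in $L^2$. Orthogonal projection therefore gives a unique $A_u\in\mathcal H$ for which $\dot A_\mu-D_\mu A_u$ is orthogonal to this image. This is the Gauss law in weak form. Its solution is smooth, because $D_\mu D_\mu$ is elliptic, is invertible on $\mathcal H$, and depends smoothly on $u$. Differentiating \eqref{bog} shows that $E_\mu$ also obeys the linearized Bogomolny equation, so
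\begin{equation}\label{wave}
A_\mu=A_\mu\big(\vec x;q(y-t)\big)\,,\qquad E_\mu=\dot q^\alpha(y-t)\,Z_{\alpha\mu}\,.
\end{equation}
This is an exact solution with $4n$ arbitrary functions. The curve need not be a geodesic, and $\dot q$ need not be small.

\subsection{Which waves leave the monopole unchanged?}\label{sec:rigid}

We will see in \eqref{densities} that the momentum per unit length is finite when $E_\mu\in L^2$. If $\dot A_\mu=0$, we must then find all fields $\chi=A_u$ with
\begin{equation}\label{harmonic}
D_\mu D_\mu\chi=0\,,\qquad D_\mu\chi\in L^2\,.
\end{equation}
This equation is familiar from quarter-BPS dyons \cite{LeeYi,HHS}. It has exactly one solution, $\chi_h$, for each asymptotic value $\mathrm{diag}(h_1,\dots,h_N)$, and no others.

To construct $\chi_h$, choose a real polynomial $p$ with $p(s_a)=h_a$. Then $D_\mu p(\Phi)\in L^2$, and the projection used above gives a unique solution in $p(\Phi)+\mathcal H$.

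Now let $\chi$ be any solution of \eqref{harmonic}. Outside a large ball the eigenvalues of $\Phi$ are uniformly separated. Since $D_9\chi=-i[\Phi,\chi]$ is in $L^2$, so is the part of $\chi$ that is off-diagonal in the eigenbasis of $\Phi$. If $\pi_a$ are the spectral projectors of $\Phi$, the diagonal entries obey
\begin{equation}
\partial_i\tr(\pi_a\chi)=\tr(\pi_aD_i\chi)+\tr(\chi D_i\pi_a)\,.
\end{equation}
The right-hand side is in $L^2$, because $D_i\pi_a$ is bounded and off-diagonal. By Hardy's inequality outside a ball, there are constants $h_a$ such that $(\tr(\pi_a\chi)-h_a)/r\in L^2$. Together with \eqref{bc} this gives $\chi-p(\Phi)\in\mathcal H$, and hence $\chi=\chi_h$.

The waves that do not disturb the monopole are therefore
\begin{equation}\label{rigid}
A_u=\chi_{h(u)}\,,
\end{equation}
with $N$ arbitrary functions $h_a(u)$. They have $E_\mu=0$ only if $\chi_h$ is covariantly constant. For an irreducible monopole this happens only when all the $h_a$ are equal. This leaves exactly $N-1$ functions, however many strips there are. For $N=2$ we recover the wave $A_u=-f(u)\Phi$ of \cite{BD}.

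\subsection{There are no other waves}

Consider any supersymmetric solution with $E_\mu\in L^2$ whose slices form a smooth family with the boundary conditions \eqref{bc}. By \eqref{system} there is a gauge in which $A_\mu=A_\mu(\vec x;q_0(u))$ for some curve $q_0$. Its $A_u$ differs from the one built in Section \ref{sec:exist} by a solution of \eqref{harmonic}, that is, by some $\chi_{h(u)}$.

Now perform the gauge transformation $g$ defined by $\dot g=i\chi_{h(u)}g$ and $g|_{u=0}=1$. It replaces $A_u$ by $g^{-1}(A_u-\chi_h)g$, which is in $\mathcal H$. Since $g$ is diagonal at infinity, it moves $q_0$ to another curve, $q$, in $\mathcal M$. By uniqueness, the transformed solution is \eqref{wave}. A gauge transformation between two solutions with $A_u\in\mathcal H$ must be independent of $u$ at infinity.

We conclude that \emph{the finite-momentum D2-D4-P solutions, up to gauge transformations, correspond one-to-one to the curves $q(u)$ in $\mathcal M$, up to a constant diagonal transformation.}

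\section{The waves in the non-Abelian Born-Infeld theory}\label{sec:BI}

We now show that the restriction to weak fields can be lifted. The non-Abelian Born-Infeld action of \cite{Tseytlin,Myers} is, in flat space,
\begin{equation}\label{NBI}
S=-T_4\int\dd^5x\,\STr\sqrt{-\det W}\,,\qquad W_{MN}=\eta_{MN}+F_{MN}\,.
\end{equation}
It is defined by expanding in $F_{MN}$ and averaging over all orderings inside the trace.

\subsection{The equations of motion}\label{sec:eom}

Varying \eqref{NBI} gives
\begin{equation}\label{BIeom}
D_M\,\mathrm{Sym}\,\Pi^{MN}=0\,,\qquad\Pi^{MN}=-\sqrt{-\det W}\,(W^{-1})^{[MN]}=F^{MN}+O(F^3)\,,
\end{equation}
where Sym is the average over orderings.

First let the $F_{MN}$ be commuting numbers, with only $E_\mu$ and a self-dual $4\times4$ matrix $F=(F_{\mu\nu})$ nonzero. Self-duality gives $F^2=-B^2\,\mathbf 1$, where $B^2=B_iB_i$. In the basis $(u,v,\mu)$ one finds
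\begin{equation}\label{inverse}
W=\begin{pmatrix}0&1&E^T\\1&0&0\\-E&0&1+F\end{pmatrix},\qquad
W^{-1}=\begin{pmatrix}0&1&0\\1&-E^TRE&-E^TR\\0&RE&R\end{pmatrix},\qquad R=\frac{1-F}{1+B^2}\,,
\end{equation}
and $\sqrt{-\det W}=1+B^2$. The nonzero components of $\Pi$ are then $\Pi^{\mu\nu}=F_{\mu\nu}$ and $\Pi^{v\mu}=-\Pi^{\mu v}=E_\mu$. In other words,
\begin{equation}\label{PiF}
\Pi^{MN}=F^{MN}\,.
\end{equation}

The conditions we imposed on $F_{MN}$ define a \emph{linear} subspace. By \eqref{PiF}, every homogeneous term of $\Pi$ of degree greater than one vanishes on it. By polarization, so does the associated symmetric multilinear form. In our solutions every Lie-algebra component of $F_{MN}$ lies in this subspace, and so $\mathrm{Sym}\,\Pi^{MN}=F^{MN}$ holds for the matrices too. Equation \eqref{BIeom} reduces to the Yang-Mills equation, and \emph{every solution of \eqref{system} solves \eqref{NBI} exactly.}

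\subsection{Energy and phase space}

The same argument applies to the stress tensor $-T_4\STr[\sqrt{-\det W}(W^{-1})^{(MN)}]$. Using \eqref{inverse}, with $t=v-u/2$ and $y=v+u/2$, we get
\begin{equation}\label{densities}
T^{tt}=T_4\tr(1+B_iB_i+E_\mu E_\mu)\,,\qquad T^{ty}=T_4\tr E_\mu E_\mu\,,\qquad T^{t\mu}=T_4\tr F_{\mu\nu}E_\nu\,.
\end{equation}
Equations \eqref{bog} and \eqref{bc} give $T_4\int\dd^3x\tr B_iB_i=T_2\sum_ak_a\ell_a$. If $y$ is a circle of length $L$ and the curve is closed, the energy above that of the D4 branes is the sum of the charges:
\begin{equation}\label{energy}
\mathcal E=L\,T_2\sum_ak_a\ell_a+P\,,\qquad P=\oint\dd u\,g_{\alpha\beta}\,\dot q^\alpha\dot q^\beta\,.
\end{equation}

The symplectic potential of \eqref{NBI} at fixed $t$ also follows from \eqref{PiF}:
\begin{equation}\label{theta}
\Theta=-T_4\int\dd y\,\dd^3x\,\tr E_\mu\,\delta A_\mu=-\oint\dd u\,g_{\alpha\beta}\,\dot q^\alpha\delta q^\beta\,.
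\end{equation}
The pure-gauge part of $\delta A_\mu$ drops out by the Gauss law. Equations \eqref{energy} and \eqref{theta} describe the chiral sector of the sigma model on $\mathcal M$, which is therefore exact at any wavelength.

The black hole requires $x^1,x^2,x^3$ and $x^9$ to be compact. The branes and their images are then described by letting the fields depend on the circle dual to $x^9$ \cite{Taylor}. Section \ref{sec:eom} did not use $\partial_9=0$, and on a compact space the Gauss law is solved by the Hodge decomposition. Hence every loop of irreducible $U(N_4)$ instantons of charge $N_2$ on $T^4$ is an exact Born-Infeld solution. These instantons have $4N_2N_4+4$ moduli. The loops are the classical bosonic configurations whose quantization, with their fermionic partners, gives the standard entropy $2\pi\sqrt{N_2N_4N_p}$ \cite{SV}.

\subsection{Beyond the symmetrized trace}\label{sec:beyond}

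The open-string effective action contains derivative and commutator terms that \eqref{NBI} omits. Part of our construction survives any such corrections. Suppose only that the field equations, $\mathcal F_M=0$, are a series of local, gauge-covariant terms with ten-dimensional Lorentz covariance.

When $A_v=0$ and $\partial_v=0$, every component of $D\cdots DF$ with a lower $v$ index vanishes. By boost invariance in the $(u,v)$ plane, the number of lower $u$ indices minus the number of lower $v$ indices is $-1$ in each term of $\mathcal F_v$, $0$ in $\mathcal F_I$, and $1$ in $\mathcal F_u$. Thus $\mathcal F_v$ vanishes, and $\mathcal F_I=0$ are the static equations at each $u$. Each term of $\mathcal F_u$ contains a single $F_{uI}$ or a single $D_u$. Commuting $D_u$ to the right and using the Bianchi identity turns it into an $F_{uI}$ as well. Given any family of static solutions, adding momentum therefore takes \emph{one linear equation} for $A_u$, which involves $F_{uI}$ but none of its $u$ derivatives.

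Four solutions of this equation can be written down in any such theory. If $\bar A_\mu(\vec x)$ is a static solution and $z^\mu(u)$ is arbitrary, take
\begin{equation}\label{translate}
A_\mu=\bar A_\mu\big(\vec x-\vec z(u)\big)\,,\qquad A_u=-V_\mu A_\mu\,,\qquad V_\mu=\dot z^\mu\qquad\Longrightarrow\qquad E_\mu=F_{\mu\nu}V_\nu\,.
\end{equation}
For constant $V$ this is the image of the static solution under the Lorentz transformation $x^\mu\to x^\mu-V_\mu u$, $v\to v+V\cdot x-\frac12V^2u$, so it is a solution. Since $\mathcal F_u$ does not contain $\dot V$, it remains a solution for every $V(u)$. This is the mechanism of \cite{VV}. The wave of \cite{BD} is the case $V=(0,0,0,f)$, so it can be added to the corrected monopole to all orders in $\alpha'$.

\section{A chain of D2 strips with momentum}\label{sec:chain}

We return to \eqref{system} and solve it explicitly when $k_1=\dots=k_{N-1}=1$. The case $N=3$ is the two-strip configuration proposed in \cite{BD}.

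\subsection{The $(1,\dots,1)$ monopole}

These monopoles are given by Nahm's construction \cite{Nahm,HM,WY}. The data are a position $\vec z_a$ for each strip, and a spinor $w_a\in\IC^2$ for each interior brane, $a=2,\dots,N-1$, such that
\begin{equation}\label{jump}
\vec z_a-\vec z_{a-1}=\tfrac12w_a^\dagger\vec\sigma w_a\,,\qquad\rho_a\equiv|\vec z_a-\vec z_{a-1}|=\tfrac12|w_a|^2\,.
\end{equation}
The $\vec z_a$ are fields of (2,2) strings and the $w_a$ are fields of (2,4) strings \cite{Diaconescu,KS}.

Consider the vectors $\Psi=(\psi(s);\xi_2,\dots,\xi_{N-1})$ in $\mathcal V=L^2([s_1,s_N],\IC^2)\oplus\IC^{N-2}$ that satisfy
\begin{equation}\label{modes}
\psi(s)=e^{(s-s_a)\,\vec\sigma\cdot(\vec z_a-\vec x)}\,\psi(s_a^+)\quad\text{for }s_a<s<s_{a+1}\,,\qquad\psi(s_a^+)-\psi(s_a^-)=w_a\xi_a\,.
\end{equation}
They are fixed by $\psi(s_1)$ and the $\xi_a$, so they form an $N$-dimensional space. From now on $\Psi$ denotes a row of $N$ orthonormal solutions. The monopole is
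\begin{equation}\label{nahm}
A_i=i\Psi^\dagger\partial_i\Psi\,,\qquad\Phi=\Psi^\dagger\hat s\,\Psi\,,
\end{equation}
where $\hat s$ multiplies $\psi(s)$ by $s$ and $\xi_a$ by $s_a$.

\subsection{Adding the waves}

Let $\vec z_a$ and $w_a$ be arbitrary functions of $u$ subject to \eqref{jump}, and choose $N$ real functions $h_a(u)$. Let $h(s,u)$ be continuous in $s$ and linear on each strip, with slope $\eta_a$ on strip $a$, and with $h(s_1)=h_1$ and $h(s_N)=h_N$. We fix its values at the interior branes by
\begin{equation}\label{kink}
\eta_a-\eta_{a-1}=-\operatorname{Im}\big(w_a^\dagger c_a\big)\,,\qquad c_a\equiv\dot w_a+i\big(h_a-h(s_a)\big)w_a\,.
\end{equation}
This is a tridiagonal linear system for the $h(s_a)$. It has a unique solution, because its quadratic form, $\int h'^2\dd s+\sum_a|w_a|^2h(s_a)^2$, is positive when $h$ vanishes at the two ends. The wave is given by \eqref{nahm} together with
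\begin{equation}\label{Au}
A_u=i\Psi^\dagger\dot\Psi+\Psi^\dagger\hat h\,\Psi\,,
\end{equation}
where $\hat h$ multiplies $\psi(s)$ by $h(s)$ and $\xi_a$ by $h_a$. We prove in Appendix \ref{app:gauss} that \eqref{kink} implies the Gauss law. All the integrals over $s$ are elementary, and the fields are smooth even when strips pass through each other.

The phases of the $w_a$ can be traded for the interior $h_a$, and a common shift of the $h_a$ is pure gauge. This leaves $3+4(N-2)+N-(N-2)-1=4(N-1)$ functions, as Section \ref{sec:general} requires. It is convenient to collect them in the four-vectors
\begin{equation}
V_a=(\dot{\vec z}_a,\,-\eta_a)\,.
\end{equation}
The last component is the polarization along the M-theory circle, which is the one excited in \cite{BD}. As long as $\rho_a\neq0$ we can solve \eqref{kink} for $h_a$, so the $V_a(u)$ can be chosen freely and independently on each strip.

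\subsection{Which strings carry the momentum?}

In Appendix \ref{app:momentum} we integrate the Poynting vector and find
\begin{equation}\label{P}
P=T_2\oint\dd u\left[\sum_{a=1}^{N-1}\ell_a|V_a|^2+\sum_{a=2}^{N-1}|c_a|^2\right],\qquad|c_a|^2=\frac{|V_a-V_{a-1}|^2}{2\rho_a}\,.
\end{equation}
The integrand is the metric of Lee, Weinberg and Yi \cite{LWY}, in agreement with \eqref{energy}. The first sum is proportional to the widths of the strips, and is the momentum of the (2,2) strings. The second is the kinetic term of the $w_a$, which live where two strips meet a D4 brane. It is the momentum of the (2,4) strings.

For two strips, with $\bar V=(\ell_1V_1+\ell_2V_2)/(\ell_1+\ell_2)$ and $\rho=\rho_2$, this reads
\begin{equation}
P=T_2\oint\dd u\left[(\ell_1+\ell_2)|\bar V|^2+\left(\frac{\ell_1\ell_2}{\ell_1+\ell_2}+\frac1{2\rho}\right)|V_2-V_1|^2\right].
\end{equation}
The relative motion is carried by (2,2) strings when the strips are far apart, and entirely by (2,4) strings as $\rho\to0$. Setting $\dot{\vec z}_a=\dot w_2=0$ leaves the two functions $\eta_1(u)$ and $\eta_2(u)$. These are the two waves anticipated in \cite{BD}, and they do preserve the monopole. The general solution has six more.

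\section{The charges and local supersymmetries of the maze}\label{sec:local}

We now ask whether these solutions are themelia. In the criterion of \cite{maze,themelia,BD}, one takes the energy density $M$ and the charge densities $Q_j$ at a point, with the involutions $P_j$ of the corresponding branes. The number of local supersymmetries is the dimension of the kernel of
\begin{equation}\label{criterion}
M+\sum_jQ_jP_j
\end{equation}
on the 32 supercharges. To apply this to a non-Abelian solution, we use the densities with which it sources the closed-string fields. These are gauge invariant and are functions of the spacetime point, including $x^9$.

\subsection{Where are the charges?}

We first list the charges of a single brane with a field strength of the form \eqref{inverse}, in units of $T_4$. We name them in the frame T-dual along $x^9$, which only relabels the terms of \eqref{criterion}.

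There is one unit of D5 charge. The D3 charges come from the Wess-Zumino term and are linear in $F_{\mu\nu}$ and $E_\mu$. The F1 charges are $\Pi^{t\mu}=E_\mu$. The energy and momenta are given by \eqref{densities}. The D1 charge is the vector $j$ dual to the spatial part of $\frac12F\wedge F$. It has $j^y=B^2$ and lies in the kernel of the spatial field strength, so $B^2E_\nu+j^\mu F_{\mu\nu}=0$. Thus $M=1+B^2+E^2$, and the only nonlinear charges are
\begin{equation}\label{quadratic}
Q^{\rm D1}_y=B^2\,,\qquad Q^{\rm P}_y=E^2\,,\qquad Q^{\rm P}_\mu=-Q^{\rm D1}_\mu=F_{\mu\nu}E_\nu\,.
\end{equation}

A background that depends on $x^9$ enters the non-Abelian action as a function of $\Phi$ inside the symmetrized trace \cite{TvR,Myers}. Since only one scalar is turned on, there are no commutator couplings. An Abelian density $Q_j(F)$ therefore becomes the spacetime density $\STr[\delta(x^9-\Phi)\,Q_j(F)]$. By the polarization argument of Section \ref{sec:eom} we may use the expressions above for $Q_j(F)$, and these are at most quadratic.

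Let $X^{ab}$ denote matrix elements in an eigenbasis of $\Phi$. For every power $k$,
\begin{equation}
\STr[\Phi^kXY]=\frac1{k+1}\sum_{l=0}^k\tr\big(\Phi^lX\Phi^{k-l}Y\big)=\sum_{a,b}X^{ab}Y^{ba}\int_0^1\dd\tau\,\big(\tau\lambda_a+(1-\tau)\lambda_b\big)^k\,.
\end{equation}
Hence, as in \cite{HT,Hashimoto}, for Hermitian $X,Y$ and distinct eigenvalues,
\begin{align}
\STr[\delta(x^9-\Phi)XY]&=\sum_a\delta(x^9-\lambda_a)\,X^{aa}Y^{aa}+\langle X,Y\rangle\,,\label{split}\\
\langle X,Y\rangle&\equiv\sum_{\lambda_a<x^9<\lambda_b}\frac{2\operatorname{Re}\big(X^{ab}\,\overline{Y^{ab}}\big)}{\lambda_b-\lambda_a}\,.
\end{align}
Setting $Y=1$ shows that the constant and linear densities have only the first term. The charges thus lie on $N$ sheets, at $x^9=\lambda_a$, and in a fluid between the sheets, whose densities are
\begin{equation}\label{fluid}
\mathcal Q=\langle B_i,B_i\rangle\,,\qquad\mathcal P=\langle E_\mu,E_\mu\rangle\,,\qquad\mathcal J_\mu=\langle F_{\mu\nu},E_\nu\rangle\,,\qquad M=\mathcal Q+\mathcal P\,.
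\end{equation}
In the original frame $\mathcal Q$ is the D2 charge along $y$ and $x^9$, $\mathcal P$ is the momentum, and $\mathcal J_\mu$ gives the dipole charges that glue them together.

\subsection{Counting the supersymmetries}

On sheet $a$, the charges in \eqref{split} are exactly those of one Abelian brane with field strength $F_{MN}^{aa}$. This field strength is again of the form \eqref{inverse}, and $(D_M\Phi)^{aa}=\partial_M\lambda_a$ is the slope of the sheet. An element of an Abelian D-brane preserves the sixteen supercharges selected by its $\kappa$-symmetry projector. Hence \emph{every sheet of every wave has sixteen local supersymmetries.}

Between the sheets we use the involutions $\Gamma^{0I}$ for momentum and $\Gamma^{0I}\sigma_1$ for D1 branes. The operator \eqref{criterion} is
\begin{equation}
\mathcal Q+\mathcal P+\Gamma^0\big(\mathcal P\,\Gamma^y+\mathcal J_\mu\Gamma^\mu\big)+\Gamma^0\big(\mathcal Q\,\Gamma^y-\mathcal J_\mu\Gamma^\mu\big)\sigma_1\,.
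\end{equation}
Its eigenvalues, each with multiplicity eight, are
\begin{equation}
\begin{aligned}
\sigma_1=+1:&\qquad(\mathcal Q+\mathcal P)(1\pm1)\,,\\
\sigma_1=-1:&\qquad\mathcal Q+\mathcal P\pm\sqrt{(\mathcal Q-\mathcal P)^2+4|\mathcal J|^2}\,.
\end{aligned}
\end{equation}
So the fluid has sixteen supersymmetries if $|\mathcal J|^2=\mathcal Q\mathcal P$, and eight otherwise.

To interpret this condition, note that the real and imaginary parts of $F^{ab}_{\mu\nu}$ are both self-dual. For any real four-vector $V$ we therefore have
\begin{equation}
0\le\big\langle E_\mu-F_{\mu\nu}V_\nu\,,\,E_\mu-F_{\mu\rho}V_\rho\big\rangle=\mathcal P+2\,V\cdot\mathcal J+\mathcal Q\,|V|^2\,.
\end{equation}
For $\mathcal Q>0$ the minimum over $V$ is $\mathcal P-|\mathcal J|^2/\mathcal Q$. Hence, wherever there is D2 charge, \emph{the fluid has sixteen local supersymmetries if and only if there is a real $V$ such that}
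\begin{equation}\label{test}
E^{ab}_\mu=F^{ab}_{\mu\nu}V_\nu\qquad\text{for all }a,b\text{ with }\lambda_a<x^9<\lambda_b\,.
\end{equation}
In words, the D2 charge at that point must have a single velocity.

\subsection{One strip}

For $N=2$ and $k_1=1$ the four functions in \eqref{translate} give the general wave. It has $E_\mu=F_{\mu\nu}V_\nu$, so \eqref{test} holds everywhere. \emph{Every wave on a single strip, and in particular the solution of \cite{BD}, is a themelion.}

We can write its charges in terms of the monopole profiles $K=\ell r/\sinh\ell r$ and $H=\ell r\coth\ell r-1$, where now $r=|\vec x-\vec z(u)|$. The sheets are a distance $H/r$ apart and $2\sum_i|B_i^{12}|^2=K^2H^2/r^4$. Therefore
\begin{equation}
\mathcal Q=\frac{K^2H}{r^3}\,,\qquad\mathcal P=\mathcal Q\,|V|^2\,,\qquad\mathcal J_\mu=-\mathcal Q\,V_\mu\,.
\end{equation}
As a check, $rK'=-KH$ gives $T_4\int\dd^3x\,\mathcal Q=-4\pi T_4\int KK'\dd r=T_2$. The fluid adds up to exactly one D2 brane.

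\subsection{Two strips}

Now take the chain with $N=3$, at a value of $u$ where $\rho>0$. If $V_1=V_2$, equation \eqref{decomp} gives $E_\mu=F_{\mu\nu}V_{1\nu}$, and there are sixteen supersymmetries everywhere. We show that if $V_1\neq V_2$, then \eqref{test} fails above every point of the line through the two strips.

Take this line to be the $x^3$ axis, with $w_2=(\sqrt{2\rho},0)^T$, and set $s_2=0$. On the axis \eqref{modes} preserves $\sigma_3$. Its spin-up solutions are spanned by two real vectors, $\Psi_L$ and $\Psi_R$. The first has $\psi>0$ for $s<0$ and $\psi=0$ for $s>0$, and the second is the reverse. If we normalize $\psi$ to one at $s=0$, they have $\xi=-1/\sqrt{2\rho}$ and $\xi=+1/\sqrt{2\rho}$. In this basis the inner product and the Higgs field are the quadratic forms
\begin{equation}
\mathcal N=\begin{pmatrix}n_L&0\\0&n_R\end{pmatrix}+\frac1{2\rho}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad\Phi=\begin{pmatrix}-m_L&0\\0&m_R\end{pmatrix},
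\end{equation}
where $n_{L,R}=\int\psi_{L,R}^2\,\dd s$ and $m_{L,R}=\int|s|\,\psi_{L,R}^2\,\dd s$ are positive. So $\Phi$ has two real spin-up eigenvectors, with $\lambda_a<0<\lambda_b$.

A real symmetric form $X$ has $X^{ab}=0$ exactly when $X=\alpha\mathcal N+\beta\Phi$. This is impossible if $X_{LL}>0$, $X_{RR}>0$ and $X_{LR}\ge0$. Indeed, $X_{LR}\ge0$ forces $\alpha\le0$, and then $X_{LL}>0$ requires $\beta<0$ while $X_{RR}>0$ requires $\beta>0$.

We apply this twice. First, by \eqref{curv}, $-B_3$ is the form $2\int\psi\,G\psi$, where the Green function $G$ is positive. Hence $B_3^{ab}\neq0$, and $\mathcal Q>0$ for $\lambda_a<x^9<\lambda_b$. Second, let $\chi^{(2)}=\Psi^\dagger\hat h\Psi$ be the wave with static data and $\eta_1=0$, $\eta_2=1$. It has $h(s)=\max(s,0)$, and \eqref{kink} gives $h_2=-1/(2\rho)$. Thus
\begin{equation}
\chi^{(2)}+\frac{\mathcal N}{2\rho}=\mathrm{diag}\left(\frac{n_L}{2\rho}\,,\;m_R+\frac{n_R}{2\rho}\right),
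\end{equation}
and so $(\chi^{(2)})^{ab}$ is real and nonzero.

Finally, we evaluate \eqref{curv} and \eqref{decomp} between the two real spin-up eigenvectors. The antisymmetric part of $e_\nu e_\mu^\dagger$ is a real combination of the $i\sigma_j$, and only $i\sigma_3$ contributes. Therefore $F^{ab}_{\mu\nu}$ and $(F^{(c)}_{\mu\nu})^{ab}$ are real. The remaining terms of $E_\mu$ are $S^{(1)}V_{1\mu}+S^{(2)}V_{2\mu}$, where $S^{(2)}=-S^{(1)}=-i[\Phi,\chi^{(2)}]$. This gives
\begin{equation}
\operatorname{Im}E^{ab}_\mu=(\lambda_b-\lambda_a)\,(\chi^{(2)})^{ab}\,(V_2-V_1)_\mu\neq0\,,
\end{equation}
whereas $F^{ab}_{\mu\nu}V_\nu$ is real for every real $V$. So $|\mathcal J|^2<\mathcal Q\mathcal P$ on the axis, and by continuity in an open region around it.

We conclude that \emph{two adjacent strips have sixteen local supersymmetries everywhere if and only if they move together.} By \eqref{P}, this is the case exactly when the (2,4) strings carry no momentum.

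\section{Conclusions and Future Directions}

We have classified the supersymmetric momentum waves on an arbitrary maze of D2 strips between separated D4 branes. Each strip carries four independent functions, which is the number required by the black-hole entropy, and the resulting configurations are exact solutions of the symmetrized-trace Born-Infeld theory. This establishes the worldvolume counterpart of the conjecture of \cite{waves} that different intersections carry independent waves.

Our solutions are classical and do not include gravity, but they suggest how the supergravity construction should be extended. Waves that leave the two-charge substrate untouched account for only $N-1$ of the $4n$ functions. The others move the substrate through its moduli space as $u$ varies, and the equation that adds the momentum stays linear. It would be natural to let the maze function of \cite{waves} depend on the null coordinate in the same way.

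We have also determined when these non-Abelian solutions are themelia. The sheets always have sixteen local supersymmetries, and so does the whole of a single strip. The relative motion of two adjacent strips lowers this number to eight in a region between the sheets. The charge there is made of massive off-diagonal fields, so this effect cannot be seen in an Abelian description. It would be interesting to know what becomes of this region when the branes backreact.

Two questions about string corrections remain open. Our count of local supersymmetries uses the symmetrized-trace couplings, and we have not examined their higher-derivative corrections. Also, Section \ref{sec:beyond} shows that the linear structure survives every correction to the action, but we have not proved that the whole static moduli space does. That would be the first step in extending all $4n$ waves to every order in $\alpha'$.

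\appendix

\section{The Gauss law of the chain}\label{app:gauss}

In this Appendix we verify that \eqref{nahm} and \eqref{Au} solve \eqref{system}. The calculation adapts the ADHM treatment of instanton zero modes \cite{Osborn}.

Let $\vec z(s)=\vec z_a$ on strip $a$, and introduce an auxiliary coordinate $x^9$. Define
\begin{equation}
e_\mu=(-\vec\sigma,\,i)\,,\qquad d_\mu=\big(\vec x-\vec z(s),\,x^9-i\partial_s\big)\,,\qquad\Delta\phi=\big(e_\mu d_\mu\phi\,;\,w_a^\dagger\phi(s_a)\big)\in\mathcal V\,.
\end{equation}
Here $\phi$ is a spinor in the Sobolev space $H^1_0$, so it vanishes at $s_1$ and $s_N$. We regard $\Delta^\dagger$ as a map from $\mathcal V$ to the dual space $H^{-1}$. All the products below are then products of bounded operators, and no boundary terms arise.

At $x^9=0$ the equation $\Delta^\dagger\Psi=0$ is \eqref{modes}. For other values we take $e^{-ix^9\hat s}\Psi$, which gives $i\Psi^\dagger\partial_9\Psi=\Phi$ and leaves all gauge fields independent of $x^9$. Using \eqref{jump} in the form $w_aw_a^\dagger=\rho_a+\vec\sigma\cdot(\vec z_a-\vec z_{a-1})$, we find
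\begin{equation}
\Delta^\dagger\Delta=d_\mu d_\mu+\sum_a\rho_a\,\delta(s-s_a)\equiv G^{-1}\,.
\end{equation}
This operator is positive and commutes with the $e_\mu$. At $x^9=0$ the kernel of $G$ is real and positive, by the maximum principle. We also have
\begin{equation}\label{ids}
1-\Psi\Psi^\dagger=\Delta G\Delta^\dagger\,,\qquad\partial_\mu\Delta=\iota\,e_\mu\,,\qquad\iota^\dagger\Delta=e_\mu d_\mu\,,\qquad\partial_\mu G=-2\,G\,d_\mu G\,,
\end{equation}
where $\iota\phi=(\phi;0)$.

The term $\hat h$ in \eqref{Au} can be removed by conjugating $\Delta$ with the unitary operators $e^{i\int\hat h\,\dd u}$ and $e^{i\int h\,\dd u}$. Its effect is to replace $\dot\Delta$ by
\begin{equation}\label{C}
C=\dot\Delta-i\hat h\Delta+i\Delta h\,,\qquad C\phi=\big((\vec\sigma\cdot\dot{\vec z}+ih')\phi\,;\,c_a^\dagger\phi(s_a)\big)\,.
\end{equation}
Differentiating $\Delta^\dagger\Psi=0$ gives $(1-\Psi\Psi^\dagger)\dd\Psi=-\Delta G\,\dd\Delta^\dagger\Psi$. The curvature of $i\Psi^\dagger\dd\Psi$ is therefore $i\Psi^\dagger\dd\Delta\,G\wedge\dd\Delta^\dagger\Psi$, that is,
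\begin{equation}\label{curv}
F_{\mu\nu}=i\Psi^\dagger\iota\,G\,(e_\mu e_\nu^\dagger-e_\nu e_\mu^\dagger)\,\iota^\dagger\Psi\,,\qquad E_\mu=i\Psi^\dagger Y_\mu\Psi+\text{h.c.}\,,\qquad Y_\mu=C\,G\,e_\mu^\dagger\iota^\dagger\,.
\end{equation}
The first expression is self-dual, which proves \eqref{bog}.

The same identity for $\dd\Psi$ gives
\begin{equation}
D_\mu\big(\Psi^\dagger Y_\mu\Psi\big)=\Psi^\dagger\big(\partial_\mu Y_\mu-Y_\mu\Delta G\,e_\mu^\dagger\iota^\dagger-\iota\,e_\mu G\Delta^\dagger Y_\mu\big)\Psi\,.
\end{equation}
By \eqref{ids} and $e_\mu^\dagger e_\nu e_\mu^\dagger=-2e_\nu^\dagger$, both $\partial_\mu Y_\mu$ and $Y_\mu\Delta Ge_\mu^\dagger\iota^\dagger$ equal $-2\,CGd_\nu Ge_\nu^\dagger\iota^\dagger$, so the first two terms cancel. In the third we use $e_\mu Xe_\mu^\dagger=2\tr_2X$, where $\tr_2$ is the trace over spin. Hence
\begin{equation}
D_\mu E_\mu=-2i\,\Psi^\dagger\iota\,G\,\tr_2\big(\Delta^\dagger C-C^\dagger\Delta\big)\,G\,\iota^\dagger\Psi\,.
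\end{equation}
The terms of $\tr_2\Delta^\dagger C$ that contain $\dot{\vec z}$ or $x^9$ are Hermitian and drop out. What remains is
\begin{equation}
\tr_2\big(\Delta^\dagger C-C^\dagger\Delta\big)=-2i\Big[h''+\sum_a\operatorname{Im}(w_a^\dagger c_a)\,\delta(s-s_a)\Big]\,,
\end{equation}
which vanishes by \eqref{kink}.

\section{The momentum of the chain}\label{app:momentum}

Here we derive \eqref{P}. We assume that all $\rho_a>0$. The formula in terms of $c_a$ extends to $\rho_a=0$ because the metric \eqref{metric} is continuous.

\subsection{Reduction to waves on a fixed monopole}

The derivative of \eqref{jump}, together with \eqref{kink}, says that
\begin{equation}
V_a-V_{a-1}=\big(\operatorname{Re}w_a^\dagger\vec\sigma c_a\,,\;\operatorname{Im}w_a^\dagger c_a\big)\,.
\end{equation}
The four spinors $\vec\sigma w_a$ and $iw_a$ are a real orthogonal basis of $\IC^2$. Hence
\begin{equation}
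c_a^\dagger=-\frac{w_a^\dagger e_\mu}{2\rho_a}\,(V_a-V_{a-1})_\mu\,,
\end{equation}
which gives the second formula in \eqref{P}.

It follows that $C=-\sum_aU^{(a)}e_\nu V_{a\nu}$. Here $U^{(a)}\phi$ consists of the restriction of $\phi$ to strip $a$, the entry $w_a^\dagger\phi(s_a)/(2\rho_a)$ in slot $a$, and the entry $-w_{a+1}^\dagger\phi(s_{a+1})/(2\rho_{a+1})$ in slot $a+1$. Entries that would belong to the two outer branes are omitted. Substituting in \eqref{curv},
\begin{equation}\label{decomp}
E_\mu=\sum_a\big(S^{(a)}\delta_{\mu\nu}+F^{(a)}_{\mu\nu}\big)V_{a\nu}\,,\qquad S^{(a)}\delta_{\mu\nu}+F^{(a)}_{\mu\nu}=-i\Psi^\dagger U^{(a)}G\,e_\nu e_\mu^\dagger\,\iota^\dagger\Psi+\text{h.c.}\,,
\end{equation}
where $F^{(a)}$ is antisymmetric and self-dual. Since $\sum_aU^{(a)}=\iota$, we have $\sum_aS^{(a)}=0$ and $\sum_aF^{(a)}=F$.

Let $\chi^{(a)}=\Psi^\dagger\hat h\Psi$ be the wave with static data and $\eta_b=\delta_{ab}$. It has $E_\mu=-D_\mu\chi^{(a)}$, and comparison with \eqref{decomp} gives $S^{(a)}=D_9\chi^{(a)}$ and $F^{(a)}_{i9}=D_i\chi^{(a)}$. Self-duality fixes the other components, so
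\begin{equation}
E_\mu=\sum_a\big(V_{a9}\,\delta_{\mu\nu}+V_{ai}\,I^i_{\mu\nu}\big)D_\nu\chi^{(a)}\,,\qquad I^i_{j9}=-I^i_{9j}=\delta_{ij}\,,\qquad I^i_{jk}=-\epsilon_{ijk}\,.
\end{equation}
The $I^i$ are anti-self-dual and generate the quaternions. Therefore
\begin{equation}\label{quat}
\tr E_\mu E_\mu=\sum_{a,b}(V_a\cdot V_b)\,\tr D_\mu\chi^{(a)}D_\mu\chi^{(b)}+\text{multiples of }\;I^i_{\mu\nu}\tr D_\mu\chi^{(a)}D_\nu\chi^{(b)}\,.
\end{equation}
Because $D_\mu D_\mu\chi^{(a)}=0$ and $I^i_{\mu\nu}F_{\mu\nu}=0$, both kinds of term are total derivatives.

\subsection{The surface terms}

At large $r$ the solutions of \eqref{modes} have a basis whose $a$-th element is concentrated within a distance $1/r$ of $s_a$. Different elements have exponentially small overlaps, so $\Phi$ and all the $\chi^{(a)}$ are diagonal in this basis up to exponentially small terms.

For an interior brane, the jump $w_a\xi_a$ splits into the two eigenspaces of $\vec\sigma\cdot\vec x$. One part decays to the right and the other to the left, as $e^{-r|s-s_a|}$. Thus $\int|\psi|^2\dd s=|\xi_a|^2\big(\rho_a/r+O(r^{-2})\big)$. For an outer brane, the mean distance of $|\psi|^2$ from the endpoint is $1/(2r)+O(r^{-2})$. For static data \eqref{kink} reads $\eta_a-\eta_{a-1}=2\rho_a\big(h(s_a)-h_a\big)$. The diagonal entries of $\chi=\Psi^\dagger\hat h\Psi$ are therefore, in all cases,
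\begin{equation}
\chi^{aa}=h_a+\frac{\eta_a-\eta_{a-1}}{2r}+O(r^{-2})\,,\qquad\eta_0=\eta_N=0\,.
\end{equation}

The gradient of this expression is radial at order $r^{-2}$. Since the $I^i$ are antisymmetric, the last terms of \eqref{quat} have no flux at infinity. The first terms are determined by
\begin{equation}
\int\dd^3x\,\tr D_\mu\chi D_\mu\chi=-2\pi\sum_{a=1}^Nh_a(\eta_a-\eta_{a-1})=2\pi\left[\sum_{a=1}^{N-1}\ell_a\eta_a^2+\sum_{a=2}^{N-1}\frac{(\eta_a-\eta_{a-1})^2}{2\rho_a}\right].
\end{equation}
By \eqref{quat}, the general result follows on replacing $\eta_a\eta_b$ by $V_a\cdot V_b$. Multiplying by $T_4$ gives \eqref{P}.

\end{document}
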